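\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\tH}{\widetilde{\operatorname{H}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\rk}{rk}
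\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Toric varieties without the diagonal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth variety $X$ has the diagonal property if its diagonal is the zero scheme of a section of a vector bundle of rank $\dim X$ on $X\times X$. A projective variety with this property and with finitely generated Picard group carries an immaculate line bundle, and for surfaces the converse holds. Smooth projective toric varieties always carry immaculate line bundles.

We show that they need not have the diagonal property. There is a toric counterexample of Picard rank four in every dimension that is not a power of two, and a toric Fano counterexample in every odd dimension from seven on. In every dimension that is not a power of two, each smooth projective variety has an iterated blow-up without the diagonal property.

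The proofs rest on two obstructions. The first compares disjoint projective spaces of codimension one. The second says that, on a toric variety of odd dimension, the diagonal property requires a whole coset of $2\Pic(X)$ to avoid the tempting subsets of the fan.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords:} toric variety, diagonal property, immaculate line bundle, tempting subset, Steenrod square.

\noindent\textbf{Mathematics Subject Classification 2020:} Primary: 14M25; Secondary: 14J60, 14C17, 14J45, 55S10.}

\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $\kk$, whose characteristic is arbitrary.

\subsection{Equations for the diagonal require immaculacy}

Let $X$ be a smooth projective variety of dimension $d\geq1$, and let $\Delta\subset X\times X$ be its diagonal. A \emph{diagonal bundle} for $X$ is a vector bundle $\CE$ of rank $d$ on $X\times X$ that has a section with zero scheme $\Delta$. If one exists, then $X$ has the \emph{diagonal property}, and $\CO_\Delta$ is resolved by a Koszul complex. This is the situation behind the theorems of Beilinson and Kapranov on the derived categories of projective spaces and Grassmannians.

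The systematic study of this property was begun by Pragacz, Srinivas and Pati. They connected it with line bundles all of whose cohomology groups vanish, which Altmann, Buczy\'nski, Kastner and Winz \cite{ABKW} call \emph{immaculate}. If $\Pic(X)$ is finitely generated, then by \cite[Thm~4]{PSP} each diagonal bundle satisfies
\begin{equation}\label{eq-det}
\det\CE\cong\CM^{-1}\boxtimes(\CM\otimes\omega_X^{-1})\qquad\text{with $\CM$ immaculate.}
\end{equation}
By the same theorem, a surface with an immaculate line bundle has the diagonal property.

\subsection{What toric varieties lead one to expect}

This connection is among the reasons given in \cite{ABKW} for describing the immaculate line bundles on toric varieties. It raises the question whether every smooth projective toric variety has the diagonal property.

There is some evidence in favour. For each invariant prime divisor $D$ the sheaf $\CO_X(-D)$ is immaculate. Thus \eqref{eq-det} excludes no toric variety, and the answer is positive for toric surfaces. It is also positive for products of such surfaces and projective spaces. The diagonal property implies that some point is the zero scheme of a section of a bundle of rank $d$, and a torus fixed point is the intersection of $d$ divisors. Finally, Hanlon, Hicks and Lazarev \cite{HHL} resolve $\CO_\Delta$ by sums of line bundles in $d$ steps, which is the length of a Koszul complex.

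\subsection{The counterexamples}

The answer is negative, and two blow-ups suffice to see it. For $d\geq3$, blow up a torus fixed point in the fibre $\PP^{d-1}\times\{\infty\}$ of $\PP^{d-1}\times\PP^1$. Then blow up the intersection of the exceptional divisor with the strict transform of this fibre. The result $X_d$ is a smooth projective toric variety of Picard rank four.

\begin{theorem}\label{thm-main}
Let $d$ be a positive integer that is not a power of two.
\begin{enumerate}
\item\label{main-toric} The toric variety $X_d$ does not have the diagonal property.
\item\label{main-blowup} Starting from any smooth projective variety $Y$ of dimension $d$, four suitable blow-ups in smooth centres give a variety without the diagonal property. If $Y$ is toric, then the centres can be chosen invariant.
\item\label{main-fano} If $d\geq7$ is odd, then there is a smooth toric Fano variety of dimension $d$ and Picard rank four without the diagonal property. For $d=3,5$ there is such a variety that is weak Fano.
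\end{enumerate}
\end{theorem}

We know of no earlier toric example. Part \ref{main-blowup} contrasts with the case of surfaces with finitely generated Picard group, where the diagonal property passes to all blow-ups \cite[Thm~1]{PSP}.

\subsection{Two obstructions}

The first obstruction needs no torus action.

\begin{definition}
An \emph{even divisor} of $X$ is a divisor $P\cong\PP^{d-1}$ whose normal bundle has even degree, and which has odd intersection number with some curve in $X$.
\end{definition}

\begin{theorem}\label{thm-even}
Suppose that $X$ has the diagonal property and that $d=\dim X$ is not a power of two. Let $q$ be the largest power of two dividing $d$. Let $P_1,P_2$ be disjoint even divisors, and let $\Lambda_i\subseteq P_i$ be linear subspaces of dimension $d-q$. Then
\[
\Lambda_1\cdot\zeta\equiv\Lambda_2\cdot\zeta\pmod 2
\qquad\text{for every $q$-dimensional cycle $\zeta$ on $X$.}
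\]
\end{theorem}

The second obstruction is read off from the fan $\Sigma$ of a toric variety. A set of rays $\CR\subseteq\Sigma(1)$ spans a full subcomplex $\Sigma_\CR$ of the simplicial sphere underlying $\Sigma$. Following \cite[\S5.1]{ABKW}, but always with coefficients in $\F_2$, we call $\CR$ \emph{tempting} if $\tH^*(\Sigma_\CR,\F_2)\neq0$. The empty set is tempting. We put $D_\CR:=-\sum_{\rho\in\CR}D_\rho$. These divisors are the vertices of the cube studied in \cite[\S5.3]{ABKW}.

\begin{theorem}\label{thm-cube}
Let $X$ be a smooth projective toric variety of odd dimension $d$ with a diagonal bundle $\CE$, and let $\CM$ be as in \eqref{eq-det}. Then none of the $2^d$ subsets $\CR\subseteq\Sigma(1)$ with $[D_\CR]\in[\CM]+2\Pic(X)$ is tempting.
\end{theorem}

In characteristic zero or two, it follows from \cite[\S5.3]{ABKW} that these $2^d$ divisors $D_\CR$ are all immaculate. So in odd dimension the diagonal property asks for much more than the immaculacy of $\CM$. Every vertex of the cube that is congruent to $\CM$ modulo two must be immaculate as well.

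\subsection{Related work and open cases}

Topological obstructions to the diagonal property go back to \cite[Thm~3]{PSP}, which treats spheres, odd dimensional quadrics, and almost complex $6$-manifolds with $\operatorname{H}^1=0$ and $\operatorname{H}^2\cong\Z$. The spin condition found there for the last class is the closest predecessor of Theorem~\ref{thm-cube}. Flag bundles are studied in \cite{KP}, and abelian varieties in \cite{Deb}.

Our tools are classical. The proof of Theorem~\ref{thm-even} is a computation with binomial coefficients modulo two, of the kind familiar from Hopf's theorem on division algebras. The proof of Theorem~\ref{thm-cube} uses Wu's formulas. It also uses the relation between Steenrod squares and full subcomplexes of the fan, which in the untwisted case is due to Cai, Choi and Park \cite{CC,CCP}, following Bahri and Bendersky \cite{BB}. Twisted squares on toric varieties appear in \cite{LLX}.

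The method has limits. It gives nothing in the dimensions $4,8,16,\dots$, and we do not know whether toric counterexamples exist there. We also do not decide whether there are any of Picard rank two or three.

Section~\ref{sec-chern} prepares the computation, and Section~\ref{sec-even} proves Theorem~\ref{thm-even} and the first two parts of Theorem~\ref{thm-main}. Sections~\ref{sec-cube} and~\ref{sec-fano} prove Theorem~\ref{thm-cube} and the third part. The threefold $X_3$ accompanies us in Examples~\ref{ex-first} and~\ref{ex-second}, where it is excluded once by each obstruction.

\section{Chern classes modulo two}\label{sec-chern}

We express the classes of linear subspaces of $X$ through the Chern classes of a diagonal bundle. Our reference for intersection theory is \cite{Ful}.

\subsection{Notation}

For a smooth projective variety $X$ we write $\Ch^*(X):=\CH^*(X)/2$. Chern classes are taken in this ring, and degrees of zero-cycles in $\F_2$. For $a,b\in\Ch^k(X)$ we write $a\equiv b$ if $\deg(a\zeta)=\deg(b\zeta)$ for all $k$-dimensional cycles $\zeta$.

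Let $\CE$ be a diagonal bundle. Its section is regular, so
\begin{equation}\label{eq-two}
c_d(\CE)=[\Delta]\qquad\text{and}\qquad c(\CE|_\Delta)=c(T_X).
\end{equation}
Our arguments use nothing else about $\CE$. The pullback of $\CE$ under the exchange of the two factors is a diagonal bundle, too. For a point $x\in X$ we put
\[
u_k:=c_k\bigl(\CE|_{X\times\{x\}}\bigr),\qquad u'_k:=c_k\bigl(\CE|_{\{x\}\times X}\bigr).
\]
By conservation of number \cite[\S10.2]{Ful}, these classes do not depend on $x$ up to $\equiv$.

\subsection{Binomial coefficients}

For $m\in\Z$ and $i\geq0$, let $\binom mi\in\F_2$ be the coefficient of $h^i$ in $(1+h)^m\in\F_2[[h]]$. The first part of the next lemma is a form of Lucas' theorem.

\begin{lemma}\label{lem-lucas}
Let $g$ be a power of two.
\begin{enumerate}
\item\label{lucas-a} If $0\leq t,i<g$, $s\in\Z$ and $f\geq0$, then $\binom{gs+t}{gf+i}=\binom sf\binom ti$.
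\item\label{lucas-b} If $g\leq d$ and $(1+h)^a=(1+h)^b$ in $\F_2[h]/(h^d)$, then $a\equiv b\pmod g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $(1+h)^{gs+t}=(1+h^g)^s(1+h)^t$. For the second, suppose that $a-b$ is an odd multiple of $2^e$. Then $(1+h)^{a-b}=1+h^{2^e}+\cdots$, hence $2^e\geq d\geq g$.
\end{proof}

\subsection{The classes of linear subspaces}

Let $P\cong\PP^{d-1}$ be a divisor in $X$ and let $x\in P$. For $1\leq k\leq d$, let $L_k\subseteq P$ be a linear subspace of dimension $d-k$. It has codimension $k$ in $X$, and $L_1=P$.

\begin{lemma}\label{lem-linear}
Let $\CE$ be a diagonal bundle. There are $V,W\in K_0(X)$ with $V+W=[\CE|_{X\times\{x\}}]$ and
\begin{equation}\label{eq-VW}
c\bigl(\CE|_{X\times P}\bigr)=c(W)\cdot c\bigl(V\boxtimes\CO_P(1)\bigr).
\end{equation}
With $m:=\rk V\in\Z$ we have
\begin{equation}\label{eq-linear}
[L_k]=\sum_{j=0}^k\binom{m-j}{d-k}\,c_j(V)\,c_{k-j}(W)\qquad\text{in }\Ch^k(X).
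\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class of $P$. For $\xi\in K_0(X)$ and $i\in\Z$,
\begin{equation}\label{eq-twist}
c\bigl(\xi\boxtimes\CO_P(i)\bigr)=\sum_{j\geq0}c_j(\xi)\,(1+ih)^{\rk\xi-j}.
\end{equation}
Indeed, both sides are multiplicative in $\xi$ and agree on line bundles, so the splitting principle applies. Modulo two, the right hand side depends only on the parity of $i$.

By the projective bundle theorem, $[\CE|_{X\times P}]=\sum_{i=0}^{d-1}\xi_i\boxtimes\CO_P(i)$ with $\xi_i\in K_0(X)$. Let $V$ be the sum of the $\xi_i$ with $i$ odd, and $W$ the sum of the others. This gives \eqref{eq-VW}.

Now multiply $c_d(\CE|_{X\times P})$ by $h^{k-1}$ and push forward to $X$. By \eqref{eq-two}, the result is the image of $[L_k]$ under the correspondence $\Delta$, which is $[L_k]$. It is also the coefficient of $h^{d-k}$ in $c_d(\CE|_{X\times P})$. By \eqref{eq-VW} and \eqref{eq-twist}, this coefficient is the sum in \eqref{eq-linear}.
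\end{proof}

\section{Even divisors tolerate no rivals}\label{sec-even}

In this section $d$ is not a power of two. We write
\[
d=2qf+q\qquad\text{with $q$ a power of two and $f\geq1$.}
\]
The case of odd $d$ is $q=1$.

The classes $V$ and $W$ in \eqref{eq-linear} depend on $P$. But if all binomial coefficients there equal $1$, then the sum collapses to $u_k$, which does not. We show that for an even divisor this happens with $k=q$, possibly after exchanging the factors of $X\times X$.

\subsection{A congruence from the diagonal}

Let $P$ be an even divisor, and let $V,W,m$ be as in Lemma~\ref{lem-linear}. Applying the lemma with the factors exchanged gives a second integer $m'$. Write $V|_P$ and $W|_P$ as integral combinations of line bundles, and let $\gamma$ and $\alpha$ be the respective sums of the coefficients of those of odd degree. If $y$ denotes the hyperplane class, then
\begin{equation}\label{eq-alpha}
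c(V|_P)=(1+y)^\gamma,\qquad c(W|_P)=(1+y)^\alpha.
\end{equation}

\begin{lemma}\label{lem-congruence}
We have $c(\CE|_{\{x\}\times P})=(1+h)^m$, and
\begin{equation}\label{eq-congruence}
m'\equiv\alpha+\gamma,\qquad m+m'\equiv q+2\gamma\pmod{2q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ and $h$ be the hyperplane classes of the two factors of $P\times P$. Restricting \eqref{eq-VW} gives
\[
c(\CE|_{P\times P})=(1+y)^\alpha(1+h)^{m-\gamma}(1+y+h)^\gamma.
\]
Setting $y=0$ proves the first claim. By symmetry $c(\CE|_{P\times\{x\}})=(1+y)^{m'}$, so setting $h=0$ gives $(1+y)^{m'}=(1+y)^{\alpha+\gamma}$. On the diagonal of $P\times P$ we have $y=h$. Since the normal bundle of $P$ has even degree, \eqref{eq-two} yields
\[
(1+h)^{\alpha+m-\gamma}=c(T_X|_P)=(1+h)^d.
\]
As $2q\leq d$, Lemma~\ref{lem-lucas}\ref{lucas-b} shows that $m'\equiv\alpha+\gamma$ and $\alpha+m-\gamma\equiv d\equiv q$ modulo $2q$. This implies \eqref{eq-congruence}.
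\end{proof}

\subsection{The diagonal bundle determines the linear subspace}

\begin{proposition}\label{prop-key}
Let $\CE$ be a diagonal bundle, let $P$ be an even divisor, and let $\Lambda\subseteq P$ be a linear subspace of dimension $d-q$. Then one of the following holds:
\begin{itemize}
\item[\rm(a)] $[\Lambda]\equiv u_q$, and $u'_q$ has odd degree on the $q$-dimensional linear subspaces of $P$;
\item[\rm(b)] $[\Lambda]\equiv u'_q$, and $u_q$ has odd degree on the $q$-dimensional linear subspaces of $P$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $m=2qs+t$ and $m'=2qs'+t'$ with $0\leq t,t'<2q$. All binomial coefficients below are evaluated by Lemma~\ref{lem-lucas}\ref{lucas-a}.

Some curve has odd intersection number with $P$, so $[P]\neq0$ in $\Ch^1(X)$. Thus \eqref{eq-linear} for $k=1$ shows that
\begin{equation}\label{eq-nonzero}
\binom{m}{d-1}=1\qquad\text{or}\qquad\binom{m-1}{d-1}=1,
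\end{equation}
where $d-1=2qf+(q-1)$. The same holds for $m'$.

\smallskip
\emph{Step 1: if $t\geq q$, then {\rm(a)} holds.}
For $0\leq j\leq q$ we have $m-j=2qs+(t-j)$ with $0\leq t-j<2q$. Taking $j=0,1$, we see that \eqref{eq-nonzero} forces $\binom sf=1$. Since $d-q=2qf$, it follows that
\[
\binom{m-j}{d-q}=\binom sf\binom{t-j}{0}=1\qquad\text{for }0\leq j\leq q.
\]
Hence \eqref{eq-linear} for $k=q$ becomes $[\Lambda]=c_q(V+W)=u_q$. Moreover, Lemma~\ref{lem-congruence} gives $u'_q|_P=\binom mq h^q=h^q$. This proves (a). Likewise, $t'\geq q$ implies (b).

\smallskip
It remains to exclude the case $t,t'<q$, which we assume from now on. For $q=1$ it means that $m$ and $m'$ are even, contradicting \eqref{eq-congruence}. So let $q=2r$.

\smallskip
\emph{Step 2: the residues of $m$, $\gamma$ and $\alpha$.}
For an integer $n$, the equality $\binom{n}{d-1}=1$ requires $n\equiv-1\pmod q$. Thus \eqref{eq-nonzero} leaves two possibilities:
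\begin{equation}\label{eq-cases}
t=q-1\ \text{ and }\ \binom sf=1,\qquad\text{or}\qquad t=0\ \text{ and }\ \binom{s-1}{f}=1.
\end{equation}
In the same way $t'\in\{0,q-1\}$. By \eqref{eq-congruence} the sum $t+t'$ is even, while $q-1$ is odd. Therefore $t=t'=\varepsilon(q-1)$ with $\varepsilon\in\{0,1\}$. Now \eqref{eq-congruence} gives
\[
\gamma\equiv r-\varepsilon\qquad\text{and}\qquad\alpha\equiv m'-\gamma\equiv r\pmod q.
\]

\smallskip
\emph{Step 3: the contradiction.}
Restrict \eqref{eq-linear} for $k=r$ to $P$. By the self-intersection formula, $[L_r]|_P$ is a multiple of the first Chern class of the normal bundle, so it vanishes. Since $r<d$, we obtain from \eqref{eq-alpha} that
\[
0=\sum_{j=0}^r\binom{m-j}{d-r}\binom\gamma j\binom{\alpha}{r-j}.
\]
The number $\alpha$ is an odd multiple of $r$. Hence $\binom{\alpha}{r-j}$ equals $1$ for $j\in\{0,r\}$ and vanishes for the other $j$. Furthermore $\binom\gamma r=\binom{r-\varepsilon}{r}=1-\varepsilon$. So
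\begin{equation}\label{eq-last}
0=\binom{m}{2qf+r}+(1-\varepsilon)\binom{m-r}{2qf+r}.
\end{equation}
If $\varepsilon=1$, then the right hand side is $\binom sf\binom{q-1}{r}=\binom sf$. If $\varepsilon=0$, then $m=2qs$ and $m-r=2q(s-1)+3r$, so it is
\[
\binom sf\binom0r+\binom{s-1}{f}\binom{3r}{r}=\binom{s-1}{f}.
\]
In both cases it equals $1$ by \eqref{eq-cases}, which contradicts \eqref{eq-last}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-even}]
Apply Proposition~\ref{prop-key} to $P_1$ and $P_2$ with the same diagonal bundle. If the same alternative holds for both, then $[\Lambda_1]\equiv[\Lambda_2]$, as claimed. Otherwise we may assume that (a) holds for $P_1$ and (b) for $P_2$. Then $u'_q\equiv[\Lambda_2]$ has odd degree on a linear subspace of $P_1$. This is impossible, since $\Lambda_2$ does not meet $P_1$.
\end{proof}

\begin{example}
The variety $\PP^{d-1}\times\PP^1$ has the diagonal property, and the fibres over $\PP^1$ are even divisors. Let $H$ and $G$ be the hyperplane classes of the factors. On one of the two slices, the standard diagonal bundle has total Chern class $(1+H)^{d-1}(1+G)$. Its part of degree $q$ is
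\[
\binom{d-1}{q}H^q+\binom{d-1}{q-1}H^{q-1}G=H^{q-1}G=[\Lambda],
\]
in agreement with Proposition~\ref{prop-key}.
\end{example}

\subsection{Creating an even divisor}\label{sec-create}

Let $Y$ be a smooth projective variety of dimension $d$ and let $p\in Y$. Blow up $p$, and then blow up a hyperplane $Z$ in the exceptional divisor $E\cong\PP^{d-1}$. Let $F$ be the second exceptional divisor and $P$ the strict transform of $E$. We call this procedure a \emph{modification at $p$}. If $Y$ is toric and $p$ is a fixed point, then $Z$ can be chosen invariant.

\begin{lemma}\label{lem-create}
The divisor $P$ is even, and $F^{d-q}\cdot\Lambda=1$ for each linear subspace $\Lambda\subseteq P$ of dimension $d-q$.
\end{lemma}

\begin{proof}
As $Z$ is a Cartier divisor on $E$, we have $P\cong E$ and $\CO(F)|_P\cong\CO_P(1)$. This gives the second claim. The pullback of $E$ is $P+F$, hence $\CO(P)|_P\cong\CO_P(-2)$. A fibre $C\cong\PP^1$ of $F\to Z$ satisfies $(P+F)\cdot C=0$ and $F\cdot C=-1$, so $P\cdot C=1$.
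\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\ref{main-toric} and \ref{main-blowup}]
The variety $X_d$ is a modification of $\PP^{d-1}\times\PP^1$ at a point over $\infty$. Let $P_1$ be the even divisor so created, and let $P_2$ be the fibre over $0$. The latter has trivial normal bundle and meets a general curve $\{\mathrm{pt}\}\times\PP^1$ once, so it is even. It is disjoint from $P_1$ and from $F$. Thus
\[
F^{d-q}\cdot\Lambda_1=1\qquad\text{and}\qquad F^{d-q}\cdot\Lambda_2=0,
\]
and Theorem~\ref{thm-even} proves \ref{main-toric}.

For \ref{main-blowup}, modify $Y$ at two different points. This creates disjoint even divisors $P_1$ and $P_2$. If $F$ belongs to the first modification, then the same two equalities hold.
\end{proof}

\begin{example}\label{ex-first}
For $X_3$ we have $q=1$ and $\Lambda_i=P_i$, and only Step~1 is needed. The class $u_1+u_1'\equiv c_1(T_{X_3})$ has odd degree on the lines of both planes $P_i$. So, up to order, $(u_1,u_1')$ would have to be $(P_i,\,P_i+K_{X_3})$ modulo two, both for $i=1$ and for $i=2$. A line in $P_1$ distinguishes $P_1$ from $P_2+K_{X_3}$, and a fibre of $F\to Z$ distinguishes $P_1$ from $P_2$.
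\end{example}

\section{The cube modulo two}\label{sec-cube}

Now $X$ is a smooth projective toric variety of dimension $d$ with fan $\Sigma$. We identify cones with their sets of rays, and we use \cite{CLS} for standard facts. The plan is to show that, for odd $d$, a diagonal bundle makes $[\Delta]$ a coboundary for a twisted Steenrod square, while a tempting set produces a cocycle that pairs nontrivially with $[\Delta]$.

\subsection{Twisted squares}

The ring $\Ch^*(X)$ is the quotient of $\F_2[x_\rho\mid\rho\in\Sigma(1)]$ by the linear forms coming from characters and by the monomials of the non-faces. In particular $\Ch^1(X)=\Pic(X)/2$, and each element of this group has the form $\sum_{\rho\in\CR}x_\rho$ for exactly $2^d$ subsets $\CR$. The group $\Ch^k(X)$ is spanned by the monomials $x_\sigma:=\prod_{\rho\in\sigma}x_\rho$ of the $k$-dimensional cones. We put $\kappa:=\sum_\rho x_\rho=c_1(T_X)$.

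The derivation of the polynomial ring with $x_\rho\mapsto x_\rho^2$ sends each linear form to its square. So it preserves every ideal generated by products of linear forms, and it induces a derivation $\Sq$ of $\Ch^*(X)$. This defines the first Steenrod square on toric varieties in any characteristic. For $\lambda\in\Ch^1(X)$ let $\Sq_\lambda(a):=\Sq(a)+\lambda a$. Then
\begin{equation}\label{eq-leibniz}
\Sq_{\lambda+\mu}(ab)=\Sq_\lambda(a)\,b+a\,\Sq_\mu(b).
\end{equation}
If $\lambda=\sum_{\rho\in\CR}x_\rho$ and the cone $\sigma$ is contained in $\CR$, then
\begin{equation}\label{eq-coboundary}
\Sq_\lambda(x_\sigma)=\sum_{\rho\in\CR\setminus\sigma}x_\sigma x_\rho .
\end{equation}
We need two formulas of Wu.

\begin{lemma}\label{lem-wu}
\begin{enumerate}
\item\label{wu-a} The operator $\Sq_\kappa$ vanishes on $\Ch^{d-1}(X)$.
\item\label{wu-b} For $\xi\in K_0(X)$ and odd $k$ we have $c_k(\xi)=\Sq_{c_1(\xi)}\bigl(c_{k-1}(\xi)\bigr)$.
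\end{enumerate}
\end{lemma}

\begin{proof}
A cone of dimension $d-1$ lies in exactly two maximal cones. So \eqref{eq-coboundary} with $\CR=\Sigma(1)$ gives twice the class of a point, which proves \ref{wu-a}.

The group $K_0(X)$ is generated by line bundles, and $1+\ell$ has finite multiplicative order for each $\ell\in\Ch^1(X)$. Thus $c(\xi)$ is a finite product $\prod_i(1+\ell_i)$, and $c_k(\xi)$ is the elementary symmetric function $e_k$ of the $\ell_i$. Now \ref{wu-b} follows from the identity $e_1e_{k-1}=\Sq(e_{k-1})+ke_k$.
\end{proof}

\subsection{Tempting sets leave a trace}

Let $\CR'$ be the complement of $\CR$ in $\Sigma(1)$. A reduced cochain $\varphi$ of degree $i-1$ on $\Sigma_\CR$ is an $\F_2$-valued function on the $i$-dimensional cones contained in $\CR$. We use Alexander duality in the following explicit form: the pairing
\begin{equation}\label{eq-alexander}
\tH^{i-1}(\Sigma_\CR,\F_2)\times\tH^{d-i-1}(\Sigma_{\CR'},\F_2)\to\F_2,\qquad
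(\varphi,\psi)\mapsto\sum_{\sigma\sqcup\tau\in\Sigma(d)}\varphi(\sigma)\psi(\tau)
\end{equation}
is perfect. The sum runs over the maximal cones having $i$ rays $\sigma$ in $\CR$ and $d-i$ rays $\tau$ in $\CR'$. It evaluates the join $\varphi*\psi$ on the sphere $\Sigma\subseteq\Sigma_\CR*\Sigma_{\CR'}$. In this form the statement is the Avramov--Golod duality for the Tor-algebra of a simplicial sphere, written in terms of the formulas of Hochster and Baskakov; see \cite[\S3.2 and \S3.4]{BP}. In particular, $\CR$ is tempting if and only if $\CR'$ is.

\begin{lemma}\label{lem-trace}
Let $\CR$ be tempting and $\lambda=\sum_{\rho\in\CR}x_\rho$. Then for some $i$ there are $a\in\Ch^i(X)$ and $a'\in\Ch^{d-i}(X)$ with
\[
\Sq_\lambda(a)=0,\qquad\Sq_{\lambda+\kappa}(a')=0,\qquad\deg(aa')=1.
\]
\end{lemma}

\begin{proof}
Choose cocycles $\varphi$ and $\psi$ on which \eqref{eq-alexander} takes the value $1$. Put $a:=\sum_\sigma\varphi(\sigma)x_\sigma$ and $a':=\sum_\tau\psi(\tau)x_\tau$. The monomials of non-faces vanish, so \eqref{eq-coboundary} says that $\varphi\mapsto a$ turns the simplicial coboundary into $\Sq_\lambda$. Hence $\Sq_\lambda(a)=0$. The same argument applies to $a'$, because $\lambda+\kappa=\sum_{\rho\in\CR'}x_\rho$. Finally, $x_\sigma x_\tau$ is the class of a point if $\sigma\sqcup\tau$ is a maximal cone, and it is zero otherwise. So $\deg(aa')$ is the value of \eqref{eq-alexander}.
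\end{proof}

\subsection{The diagonal as a coboundary}

\begin{proof}[Proof of Theorem~\ref{thm-cube}]
The variety $X\times X$ is toric, with $\Ch^*(X\times X)=\Ch^*(X)\otimes\Ch^*(X)$. Let $\lambda=c_1(\CM)$. Then
\[
c_1(\CE)=\lambda\otimes1+1\otimes(\lambda+\kappa).
\]
Suppose that $\lambda=\sum_{\rho\in\CR}x_\rho$ for a tempting set $\CR$, and take $a,a'$ from Lemma~\ref{lem-trace}. Put
\[
w:=a'\otimes a\in\Ch^d(X\times X),\qquad\mu:=(\lambda+\kappa)\otimes1+1\otimes\lambda .
\]
By \eqref{eq-leibniz} we have $\Sq_\mu(w)=0$. Moreover, $c_1(\CE)+\mu=\kappa\otimes1+1\otimes\kappa$ is the first Chern class of $X\times X$.

Since $d$ is odd, \eqref{eq-two} and Lemma~\ref{lem-wu}\ref{wu-b} give $[\Delta]=\Sq_{c_1(\CE)}(c_{d-1}(\CE))$. Using \eqref{eq-leibniz} and then Lemma~\ref{lem-wu}\ref{wu-a} for $X\times X$, we obtain
\[
[\Delta]\cdot w=\Sq_{c_1(\CE)+\mu}\bigl(c_{d-1}(\CE)\cdot w\bigr)=0.
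\]
But $\deg([\Delta]\cdot w)=\deg(aa')=1$, a contradiction.
\end{proof}

\begin{example}
For the standard diagonal bundle of $\PP^d$ we may take $\CM=\CO(-1)$. The subsets in Theorem~\ref{thm-cube} are those of odd size, while the tempting ones are $\emptyset$ and $\Sigma(1)$. So the conclusion of the theorem holds for odd $d$ and fails for even $d$. The assumption on the dimension cannot be dropped.
\end{example}

\begin{remark}
For complex toric varieties the obstructions are topological. Topological and algebraic $K$-theory of $X\times X$ agree, and so do its cohomology and its Chow ring. Hence, for the toric varieties in Theorem~\ref{thm-main}, no topological complex vector bundle on $X\times X$ satisfies \eqref{eq-two}.
\end{remark}

\section{Fano varieties tempted in every coset}\label{sec-fano}

By Theorem~\ref{thm-cube}, an odd dimensional toric variety lacks the diagonal property as soon as its tempting sets represent all of $\Pic(X)/2$. We exhibit a family of Picard rank four for which this happens.

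\subsection{The fans}

Let $a\geq2$ and $b\geq1$. Blow up a linear subvariety $\PP^{a-2}\times\PP^{b-1}$ of $\PP^a\times\PP^b$. Then blow up the intersection of the exceptional divisor with the strict transform of $\PP^a\times\PP^{b-1}$. Choosing the subspaces invariant, we obtain a smooth projective toric variety $X_{a,b}$ of dimension $a+b$.

The rays of $\PP^a$ are $e_1$, $e_2$ and a set $A$ of $a-1$ further rays. The rays of $\PP^b$ are $v$ and a set $B$ of $b$ further rays. The two blow-ups are the star subdivisions at
\[
\rho_P=e_1+e_2+v\qquad\text{and}\qquad\rho_F=\rho_P+v.
\]
Let $P$ and $F$ be the corresponding divisors, and let $H$ and $G$ be the pullbacks of the hyperplane classes. These four classes form a basis of the Picard group. The rays in $A$ have class $H$ and those in $B$ have class $G$. The rays $e_1,e_2$ have class $H-P-F$, and $v$ has class $G-P-2F$.

Under the star subdivision of a cone $\sigma$ with new ray $\rho$, the primitive collections change as follows \cite[Thm~4.3]{Sato}. One keeps those that do not contain $\sigma$, and one adds $\sigma$ as well as the minimal sets of the form $(\mathcal P\setminus\sigma)\cup\{\rho\}$, where $\mathcal P$ is a primitive collection meeting $\sigma$. Applying this twice gives the nine collections of Table~\ref{tab-primitive}. The degree of a collection is its size minus the sum of the coefficients in the second column.

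\begin{table}[htb]
\centering
\caption{The primitive collections of $X_{a,b}$. The last column assumes that $a$ is even and $b$ is odd.}
\label{tab-primitive}
\medskip
\begin{tabular}{llll}
\toprule
collection $\CR$ & sum of its rays & degree & $[D_\CR]$ modulo two\\
\midrule
$A\cup\{e_1,e_2\}$ & $0$ & $a+1$ & $H$\\
$B\cup\{v\}$ & $0$ & $b+1$ & $P$\\
$\{e_1,e_2,v\}$ & $\rho_P$ & $2$ & $G+P$\\
$A\cup\{\rho_P\}$ & $v$ & $a-1$ & $H+P$\\
$B\cup\{\rho_P\}$ & $e_1+e_2$ & $b-1$ & $G+P$\\
$\{\rho_P,v\}$ & $\rho_F$ & $1$ & $G$\\
$\{e_1,e_2,\rho_F\}$ & $2\rho_P$ & $1$ & $F$\\
$A\cup\{\rho_F\}$ & $2v$ & $a-2$ & $H+F$\\
$B\cup\{\rho_F\}$ & $\rho_P$ & $b$ & $G+F$\\
\bottomrule
\end{tabular}
\end{table}

The primitive relations generate the Mori cone, and their degrees are their intersection numbers with the anticanonical class \cite{Bat}. Thus $X_{a,b}$ is always weak Fano, and it is Fano if $a\geq3$ and $b\geq2$.

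\subsection{The tempting sets}

\begin{proposition}\label{prop-fano}
If $a$ is even and $b$ is odd, then every element of $\Pic(X_{a,b})/2$ is the class of $D_\CR$ for a tempting set $\CR$. Consequently, $X_{a,b}$ does not have the diagonal property.
\end{proposition}

\begin{proof}
The sets $A$ and $B$ have odd size. This gives the last column of Table~\ref{tab-primitive} and $\kappa=H+F$. Passing to the complement preserves temptation and adds $\kappa$ to the class. So it suffices to represent the eight elements of the quotient by $\kappa$, in which $F=H$.

The empty set is tempting. So is each primitive collection, as it spans the boundary of a simplex. By the table, these sets represent
\[
0,\quad H,\quad G,\quad P,\quad H+G,\quad H+P,\quad G+P.
\]
The remaining element $H+G+P$ is represented by $\CR=B\cup\{\rho_P,\rho_F\}$. The only primitive collections in this set are $B\cup\{\rho_P\}$ and $B\cup\{\rho_F\}$. Hence $\Sigma_\CR$ is the union of the simplex on $B$ and of the join of its boundary with the edge $\{\rho_P,\rho_F\}$. Both parts are contractible, and they meet in a sphere $S^{b-2}$, which is empty for $b=1$. So $\Sigma_\CR$ has the cohomology of $S^{b-1}$, and $\CR$ is tempting.

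As $a+b$ is odd, the last claim follows from Theorem~\ref{thm-cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\ref{main-fano}]
For odd $d\geq7$ take $X_{4,\,d-4}$, which is Fano. For $d=3,5$ take $X_{2,\,d-2}$.
\end{proof}

\begin{example}\label{ex-second}
The first member $X_{2,1}$ of the family is the threefold $X_3$. Its fan has the seven rays
\[
(1,0,0),\quad(0,1,0),\quad(-1,-1,0),\quad(0,0,1),\quad(0,0,-1),\quad(1,1,1),\quad(1,1,2).
\]
It has infinitely many immaculate line bundles, for instance $\CO(-H+nG)$ for $n\in\Z$. Proposition~\ref{prop-fano} shows that each immaculate line bundle on it is congruent modulo two to a tempting vertex of the cube. So none of them occurs as $\CM$ in \eqref{eq-det}.
\end{example}

\end{document}
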